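\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\n}{\mathfrak n}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tL}{\widetilde L}
\newcommand{\Gr}{\operatorname{Gr}^W}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title[The Milnor fiber boundary]{The intersection form, the weights and the monodromy of the Milnor fiber boundary}
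\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Motivations and goals}
The link of a normal surface singularity is a plumbed $3$--manifold, and three classical facts accompany this presentation. The intersection matrix is negative definite \cite{Mu}. The cycles and the genera of the graph give the weights on the first cohomology. The monodromy of a smoothing acts trivially on the link.

Let $f:(\bC^3,0)\to(\bC,0)$ have a $1$--dimensional singular locus, and let $F$ be its Milnor fiber. The main theorem of N\'emethi and Szil\'ard \cite[\S10.2]{NS} presents $\partial F$ by a plumbing graph $G$, which their Main Algorithm computes from a decorated graph $\Gamma=\Gamma_\C$ attached to a resolution. Michel and Pichon \cite{MP}, and Fern\'andez de Bobadilla and Menegon Neto \cite{FM}, proved by other methods that $\partial F$ is plumbed. Curmi \cite{Cu} extended the construction to smoothings with singular total space.

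These works do not tell what replaces the three facts above. The intersection matrix $A_G$ may be indefinite and degenerate. The weights are the subject of a conjecture \cite[\S18.1]{NS}, verified there for homogeneous germs and cylinders. The characteristic polynomial of the monodromy is found in \cite[\S16.2]{NS} under an additional assumption, which holds for example if the graph is unicolored. The corank of $A_G$ and the Jordan blocks are among the open problems of \cite[\S24.4]{NS}. We settle these questions for every germ.

\subsection{The results}\label{ss:results}
Let $r$ be the number of irreducible factors of $f$. Choose $g$ such that $(f,g)$ is an isolated complete intersection singularity (ICIS), and an embedded resolution of $\{fg=0\}$ as in \cite[\S6.1]{NS}. We take it projective, with simple normal crossings, and satisfying Assumption B of the Main Algorithm; see \ref{ss:setting}.

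The vertices of $\Gamma$ carry triples $(m;n,\nu)$. Some of them are arrowheads. The others form a set $\W$, and $w\in\W$ has genus $g_w$ and valency $\delta_w$. Edges are of type $1$ or $2$. Put
\begin{equation}\label{eq:ell}
\begin{aligned}
\ell_e&=-m\nu\nu', & \n_e&=\gcd(m,n,n') &&\text{if a $1$--edge $e$ joins $(m;n,\nu)$ and $(m;n',\nu')$},\\
\ell_e&=mm'\nu^2/n, & \n_e&=\gcd(m,m',n) &&\text{if a $2$--edge $e$ joins $(m;n,\nu)$ and $(m';n,\nu)$}.
\end{aligned}
\end{equation}
Let $\n_w$ be the greatest common divisor of the $\n_e$ over the edges at $w$. For $y\in\Q^\W$, extended by zero to the arrowheads, define
\[
L(y)=\sum_{e=(v,v')}\ell_e\,(y_v-y_{v'})^2 .
\]
Up to definite summands coming from strings, $L$ is the restriction of $A_G$ to the cycles fixed by the cyclic symmetry of $G$ (Lemma \ref{lem:strings}).

Delete the $2$--edges of $\Gamma$, and let $\kappa$ be the number of resulting components which contain no arrowhead. For a root of unity $\lambda\ne1$ set
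\[
\W_\lambda=\{w\in\W:\lambda^{\n_w}=1\},\qquad
k_\lambda=\corank\bigl(L|_{\Q^{\W_\lambda}}\bigr),\qquad k=\sum_{\lambda\neq1}k_\lambda .
\]
As in \cite{NS}, $c(G)$ is the number of independent cycles of $G$, $g(G)$ is the sum of its genera, $\mathcal A$ is its set of arrowheads, and $\mathfrak I$ is their incidence matrix. We write $(m,n)=\gcd(m,n)$. Cohomology has rational coefficients, extended to $\bC$ when eigenspaces are taken.

\begin{mainthm}\label{A}
For every such $f$ the following hold.
\begin{enumerate}
\item[(a)] The form $L$ has exactly $\kappa$ positive eigenvalues, and its corank is $r-1$.
\item[(b)] $\corank A_G=r-1+k$, and $\corank(A_G,\mathfrak I)=|\mathcal A|+k$.
\item[(c)] The graded pieces of weights $0,1,2$ of $H^1(\partial F)$ have dimensions $c(G)$, $2g(G)$, $\corank A_G$. The same holds for the pieces of weights $4,3,2$ of $H^2(\partial F)$. No other weights occur.
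\item[(d)] The monodromy on $H^1(\partial F)$ has characteristic polynomial
\[
(t-1)^r\cdot
\frac{\prod_{w\in\W}(t^{\n_w}-1)\,(t^{(m_w,n_w)}-1)^{2g_w+\delta_w-2}}{\prod_e\,(t^{\n_e}-1)}
\cdot\prod_{\lambda\ne1}(t-\lambda)^{k_\lambda},
\]
where $e$ runs over all edges, including those which support arrowheads. For $\lambda\neq1$ it has exactly $k_\lambda$ Jordan blocks of size two with eigenvalue $\lambda$. All other blocks, in particular all blocks with eigenvalue $1$, have size one.
\end{enumerate}
\end{mainthm}

Part (a) takes the place of Mumford's theorem. For instance, if the transversal types are nodes and the singular locus is not blown up, then $L$ is negative semidefinite, and it is definite exactly when $f$ is irreducible. Part (c) is the conjecture of \cite[\S18.1]{NS}. By (b), the hypothesis $\corank(A_G,\mathfrak I)=|\mathcal A|$ of \cite[\S16.2]{NS} holds if and only if the monodromy on $H^1(\partial F)$ has finite order. Also, (b) and the formula of \cite[\S15.1]{NS} show that the vertical monodromy of $(f,g)$ has $c(G)-k$ blocks of size two with eigenvalue $1$.

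Theorem \ref{th:seq} below determines the weights and the Jordan form for \emph{every} smoothing of a surface germ, with possibly singular total space and non--reduced special fiber. The statement about eigenvalue $1$ requires a smooth total space, but it extends to all dimensions.

\begin{mainthm}\label{B}
Let $f:(\bC^{p+1},0)\to(\bC,0)$ be a non--zero germ, $p\ge2$, with arbitrary singular locus. Then restriction gives an isomorphism on generalized $1$--eigenspaces
\[
\Gr_{2p-2}H^{p-1}(F)_1\ \cong\ \Gr_{2p-2}H^{p-1}(\partial F)_1 .
\]
The Jordan blocks of the monodromy on $H^*(\partial F)$ have size at most $p$, and those with eigenvalue $1$ have size at most $p-1$. Both bounds are attained for every $p$.
\end{mainthm}

The bound $p$ follows at once from known facts. The new assertions concern eigenvalue $1$.

\subsection{The method}
Section \ref{s:seq} uses A'Campo's real oriented blow up \cite{AC}; see also \cite{KN,CPS}. Expressing the unipotent part of a monodromy by twists goes back to \cite[\S\S13--14]{EN} and is used in \cite[Ch.~17]{NS}. The role of the vertical monodromies for $\partial F$ was found by Siersma \cite{Si}. The argument of \cite{NS} needs the twists to have a common sign, which corresponds to a common sign of the $\ell_e$. In Section \ref{s:index} we compare the two signs by passing from $\Gamma$ to the whole dual complex of the resolution, where the triple point formula produces a sum of squares. Section \ref{s:higher} uses the perversity of nearby cycles, in the spirit of \cite{DS2}, and their polarization.

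\section{The graph $\Gamma$ and its cyclic covering}

\subsection{The setting}\label{ss:setting}
Let $(X,0)$ be a normal germ of dimension $3$, and $f:(X,0)\to(\bC,0)$ a non--zero germ such that $X$ is smooth off $V_f=\{f=0\}$. We call this a \emph{smoothing}. Normality is harmless, since normalization does not change the Milnor fiber.

Fix $g:(X,0)\to(\bC,0)$ and a projective modification $\pi:Y\to X$ with $Y$ smooth. Pull--backs of functions keep their names, and representatives are small. Put $E=\pi^{-1}(0)$, $D=\{f=0\}\subset Y$ and $H=\{g=0\}\subset Y$. Let $Z$ be the union of the components of $D$ not contained in $E$. We require:
\begin{enumerate}
\item[(i)] $D\cup H$ has normal crossings, no component of $Z$ lies in $H$, and $\pi$ is an isomorphism over $U\setminus V_f$ for some neighbourhood $U$ of $V_f\setminus\{0\}$;
\item[(ii)] each non--compact component of the curve $Z\cap H$ is a disc meeting $E$ in one point, and this point lies on a compact component;
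\item[(iii)] where two local branches of $Z$ meet $H$, the function $f$ vanishes along $H$.
\end{enumerate}
To obtain such data, resolve $V_f$ together with the maximal ideal, and take a generic linear $g$. By the \emph{hypersurface case} we mean the data of \ref{ss:results}. They satisfy (i)--(iii), and (iii) is Assumption B.

The graph $\Gamma$ is the dual graph of $Z\cap H$, with arrowheads for the discs. The compact components $C_w$ form the curve $\C=Z\cap E$. At a generic point of $C_w$ we have $f=u^mv^n$ and $g=v^\nu$ with $m,\nu>0$. At a double point, where $\{u=v=0\}$ meets $\{u=z=0\}$, respectively $\{z=v=0\}$, we have
\begin{equation}\label{eq:local}
\begin{aligned}
f&=u^mv^nz^{n'},& g&=v^\nu z^{\nu'} &&\text{(type 1)},\\
f&=u^mz^{m'}v^n,& g&=v^\nu &&\text{(type 2)}.
\end{aligned}
\end{equation}
By (iii), $n>0$ in type $2$, so both ends of a $2$--edge are non--arrowheads. We keep the notation \eqref{eq:ell}.

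\subsection{The covering}\label{ss:cover}
Let $b$ be a common multiple of the multiplicities of $\divi(f)$. Let $Y'$ be the normalization of $\{s^b=f\}\subset Y\times\bC$, and let $\sigma$ multiply $s$ by $e^{2\pi i/b}$. Denote by $\tC\subset Y'$ the preimage of $\C$, and by $\tG$ the dual graph of the preimage of $Z\cap H$. There are $(m,n)$ points of $\tC$ over a generic point of $C_w$, and $\n_e$ points over the point corresponding to $e$. On functions on the vertices of $\tG$ which vanish at the arrowheads, put
\[
\tL(y)=\sum_{e=(v,v')\subset\tG}\frac{\ell_e}{\n_e}\,(y_v-y_{v'})^2 ,
\]
where each edge inherits $\ell_e$ and $\n_e$ from $\Gamma$. The restriction of $\tL$ to $\sigma$--invariant functions is $L$. We use the same letters for the associated bilinear forms.

In the hypersurface case we need three facts from \cite[Ch.~7]{NS}. The graph $\Gamma$ is connected. The vertices with $m\geq2$ have genus zero and span a forest. A cyclic covering of $\Gamma$ which is trivial over the vertices with $m=1$ is determined by its covering data. Hence $\tG$ has $\n_w$ vertices over $w$, their genera are given by the Riemann--Hurwitz formula, and $\tG$ is the connected covering graph of the Main Algorithm. The graph $G$ arises from $\tG$ by replacing each edge by a Hirzebruch--Jung string, with edge signs $+$ over $1$--edges and $-$ over $2$--edges.

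\begin{lemma}\label{lem:strings}
In the hypersurface case, $A_G$ is $\sigma$--equivariantly isomorphic over $\Q$ to the orthogonal sum of $\tL$ and of definite forms attached to the strings. In particular, $\ker A_G\cong\ker\tL$.
\end{lemma}

\begin{proof}
Let $\mu_v>0$ be the multiplicities of $G$, and write the coefficients of a cycle as $\mu_wy_w$. The relations $e_w\mu_w+\sum_{e=(w,v)}\epsilon_e\mu_v=0$, which define the Euler numbers, turn $A_G$ into
\[
-\sum_{e=(v,v')\subset G}\epsilon_e\,\mu_v\mu_{v'}(y_v-y_{v'})^2 .
\]
Consider a string with multiplicities $\mu_0,\dots,\mu_{s+1}$ and common edge sign $\epsilon$. Completing squares in $y_1,\dots,y_s$ splits off a definite form and leaves
$-\epsilon(y_0-y_{s+1})^2/\sum_{i=0}^s(\mu_i\mu_{i+1})^{-1}$.
The sequence $\mu_j\sum_{i<j}(\mu_i\mu_{i+1})^{-1}$ obeys the same three--term recurrence as $\mu_j$, and begins with $0$ and $1/\mu_0$. So the sum equals $q/(\mu_0\mu_{s+1})$, where $q$ is the absolute value of the determinant of the string.

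The string of $z^c=x^ay^{a'}$, with $\gcd(a,a',c)=1$, has $q=c/((a,c)(a',c))$. The prescriptions of \cite[\S10.2]{NS} therefore give $\mu_0=m\nu/(m,n)$ and
\[
\mu_{s+1}=\frac{m\nu'}{(m,n')},\quad q=\frac{m\,\n_e}{(m,n)(m,n')};
\qquad\text{or}\qquad
\mu_{s+1}=\frac{m'\nu}{(m',n)},\quad q=\frac{n\,\n_e}{(m,n)(m',n)},
\]
for types $1$ and $2$ respectively. In both cases $-\epsilon\mu_0\mu_{s+1}/q=\ell_e/\n_e$.
\end{proof}

\section{The cohomology of $\partial F$ for an arbitrary smoothing}\label{s:seq}

\subsection{The statement}
Let $i:\{0\}\to V_f$ and $j:V_f\setminus\{0\}\to V_f$ be the inclusions. The mixed Hodge structure of $\partial F$ is defined in \cite[\S18.1]{NS}, following \cite{DuS}, by
\[
H^*(\partial F)=H^*\bigl(\operatorname{cone}(i^!\psi_f\Q\to i^*\psi_f\Q)\bigr)=H^*(i^*j_*j^*\psi_f\Q),
\]
with the functors of Saito \cite{Sa1,Sa2}. Let $T$ be the monodromy, and $N$ the logarithm of its unipotent part. Recall that $W_0H^1(\tC)=H^1(|\tG|)$, and that $\Gr_1H^1(\tC)$ is the first cohomology of the normalization of $\tC$.

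For a function $y$ on the vertices of $\tG$ or $\Gamma$, let $\nabla y$ be the $1$--cochain which vanishes on $1$--edges and takes the value $\frac\nu n(y_{w'}-y_w)$ on a $2$--edge from $w$ to $w'$.

\begin{theorem}\label{th:seq}
For any smoothing there is an exact sequence of mixed Hodge structures
\[
0\longrightarrow H^1(\tC)\longrightarrow H^1(\partial F)\xrightarrow{\ \xi\,\mapsto\, y(\xi)\ }(\ker\tL)(-1)\longrightarrow0 ,
\]
in which $T$ acts on both outer terms through $\sigma$. Moreover,
\[
N\xi=-[\nabla y(\xi)]\in H^1(|\tG|).
\]
In particular $N^2=0$, and the number of Jordan blocks of size two with eigenvalue $\lambda$ is the rank of $y\mapsto[\nabla y]$ on the $\lambda$--eigenspace of $\ker\tL$.
\end{theorem}

The proof occupies \ref{ss:model}--\ref{ss:mon}.

\subsection{A model}\label{ss:model}
Let $\tau:\widehat Y\to Y$ be the real oriented blow up along $D\cup H$. The functions $\arg f$ and $\arg g$ extend to $\widehat Y$; we measure angles in $\mathbb R/\mathbb Z$. Put
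\[
M=\tau^{-1}(\C)\cap\{\arg f=0\}.
\]
Over $Z\setminus H$, the complex $\psi=\psi_f\Q_Y$ is the direct image of the constant sheaf on $\{\arg f=0\}$, and its monodromy is obtained by letting $\arg f$ vary \cite{AC,KN}. By \eqref{eq:local}, $\tau^{-1}(Z)\cap\{\arg f=0\}$ is a topological manifold whose boundary is its part over $H$. It retracts onto $M$, so its interior has the cohomology of $M$. Thus $H^*(M)=H^*(Z\setminus H,\psi)$, compatibly with the monodromy.

On the other hand, $H^*(\partial F)=H^*(Z\setminus E,\psi)$ by (i). Near the punctured discs $(Z\cap H)\setminus E$, the surface $Z$ is smooth and $\psi$ is a local system. The Gysin sequence identifies $H^1(\partial F)$ with the space of classes in $H^1(M)$ which vanish on the lifted meridians $\gamma_a$ of these discs. There is one meridian for each arrowhead $a$ of $\tG$.

The points of $\tC$ correspond to the connected components of the fibers of $M\to\C$. This gives a proper map $q:M\to\tC$. Its fiber is a circle $\gamma_w$ over a generic point of the component $w$, and a torus $T_e$ over the point of an edge $e$. So $M$ is glued along these tori from circle bundles $M_w\to S_w$. Here $S_w$ is the normalized component $w$, with the points of its edges replaced by boundary circles. The meridian $\gamma_a$ lies in the torus of the edge supporting $a$.

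\subsection{The exact sequence}
Let $\omega=[d\arg g]\in H^1(M)$. It is non--zero on every $\gamma_v$. For $\xi\in H^1(M)$ put $y_v(\xi)=\xi(\gamma_v)/\omega(\gamma_v)$. Then $\xi\in H^1(\partial F)$ exactly when $y(\xi)$ vanishes at the arrowheads.

Let $e=(w,w')$, where $w$ is the branch $\{u=v=0\}$ in \eqref{eq:local}, and let $\theta_u,\theta_v,\theta_z$ be the arguments of the coordinates. The circles $\gamma_w$ and $\gamma_{w'}$ form a basis of $H_1(T_e,\Q)$, because $m>0$ in type $1$ and $n>0$ in type $2$. The class on $T_e$ with prescribed values $y_w,y_{w'}$ is
\begin{equation}\label{eq:xie}
\xi_e=\begin{cases}
y_w\nu\,d\theta_v+y_{w'}\nu'\,d\theta_z&\text{(type 1)},\\[2pt]
-\frac\nu n\,(y_w m\,d\theta_u+y_{w'}m'\,d\theta_z)&\text{(type 2)}.
\end{cases}
\end{equation}
Indeed, for $y_w=y_{w'}=1$ this is $\omega$, and each summand vanishes on one of the two circles. In particular, $y(\xi)=0$ if and only if $\xi$ vanishes on all fibers of $q$. By the Leray sequence, such classes form the subspace $q^*H^1(\tC)\cong H^1(\tC)$.

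By Mayer--Vietoris, a function $y$ comes from a class $\xi$ if and only if, for each $w$, the classes $\xi_e$ extend over $M_w$. The class $\xi_e-y_w\omega$ equals
\[
\nu'(y_{w'}-y_w)\,d\theta_z,\qquad\text{respectively}\qquad \frac{\nu m'}n(y_w-y_{w'})\,d\theta_z .
\]
It is pulled back from a boundary circle of $S_w$, which covers the $\theta_z$--circle $(m,n)/\n_e$ times. In both types its period is
\[
\frac{(m,n)}{m\nu}\cdot\frac{\ell_e}{\n_e}\,(y_w-y_{w'}).
\]
Classes on $M_w$ which vanish on $\gamma_w$ come from $S_w$. Hence the extension exists if and only if these periods add up to zero. This says that $y\in\ker\tL$, and the sequence is exact.

\subsection{The weights}
Write $Z',E'$ for the preimages of $Z,E$ in $Y'$. Nearby cycles are compatible with projective direct images and with the base change $s^b=f$. So the mixed Hodge structure of $\partial F$ is that of $H^*(\tC,\mathcal K)$, where $\mathcal K$ is the restriction to $\tC$ of $j'_*j'^*\psi_s\Q_{Y'}$, and $j':Z'\setminus E'\to Z'$ is the inclusion.

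The specialization morphism $\Q\to\psi_s\Q_{Y'}$ gives a morphism $\Q_{\tC}\to\mathcal K$ of complexes of mixed Hodge modules. It induces $q^*$, so $q^*$ is a morphism of mixed Hodge structures.

Near a generic point $x$ of a component $w$ of $\tC$, the surface $Z'$ is smooth, and $s$ is a submersion along $Z'\setminus\tC$. Thus $\psi_s\Q=\Q$ there, and $H^1(\mathcal K_x)=\Q(-1)$ is the cohomology of a punctured disc. The restriction map $H^1(\tC,\mathcal K)\to H^1(\mathcal K_x)$ is evaluation on $\gamma_w$. Hence each $y_w$ is a morphism to $\Q(-1)$.

\subsection{The monodromy}\label{ss:mon}
Over a component of $\C$, rotate the normal circle of the branch $\{u=0\}$ of $Z$ with speed $1/m$. This flow, generated by $\partial_u/m$ with $\partial_u=\partial/\partial\theta_u$, does not depend on the coordinates. It preserves $\arg g$ and increases $\arg f$ with unit speed. The flows of two adjacent components agree over a point of type $1$.

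Over a point of type $2$, insert a collar $(S^1)^3\times[0,1]$ in $\tau^{-1}(\C)$, and use on it the field $(1-t)\partial_u/m+t\,\partial_z/m'$. The time--one map $h$ of the resulting flow represents the monodromy. It covers $\sigma$ and preserves $\omega$, which gives the action of $T=h^*$ on the outer terms.

The map $h^b$ is the identity off the collars. On $T_e\times[0,1]$ it is
\[
(\theta,t)\longmapsto\bigl(\theta+tb\,(\partial_z/m'-\partial_u/m),\ t\bigr).
\]
Therefore $(T^b-1)\xi$ is the class in $H^1(|\tG|)$ of the cochain with values $b\,\xi_e(\partial_z/m'-\partial_u/m)$ on the $2$--edges. By \eqref{eq:xie} this cochain is $-b\,\nabla y(\xi)$. It follows that $(T^b-1)^2=0$ and $N=(T^b-1)/b$. This proves Theorem \ref{th:seq}. \qed

\begin{corollary}\label{cor:weights}
Theorem \ref{A}(c) holds.
\end{corollary}

\begin{proof}
The insertion of strings changes neither the cycles nor the genera. So the statement on $H^1$ follows from Theorem \ref{th:seq} and Lemma \ref{lem:strings}. The self--duality of nearby cycles gives $H^2(\partial F)\cong H^1(\partial F)^*(-2)$.
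\end{proof}

\begin{remark}
The corollary holds for every graph produced by the Main Algorithm, as conjectured in \cite{NS}. We have not used that the normal crossings are simple, and projectivity entered only in the discussion of weights. A non--projective resolution is dominated, by Hironaka's theorems, by a projective one of the same kind, with curve $\tC_1$ and graph $G_1$. The map $H^1(\tC)\to H^1(\tC_1)$ is a morphism of mixed Hodge structures compatible with the injections into $H^1(\partial F)$. Hence $c(G)\le c(G_1)$ and $g(G)\le g(G_1)$. Since $c+g$ depends only on the ICIS \cite[\S13.6]{NS}, this map is an isomorphism.
\end{remark}

\section{The index of $L$}\label{s:index}

In this section and the next we are in the hypersurface case.

\subsection{Preliminaries}
The components $Z_j$ of $Z$ are the strict transforms $Z_1,\dots,Z_r$ of the factors $f_1,\dots,f_r$ of $f$, and the exceptional divisors which dominate a branch of $\operatorname{Sing}V_f$. Deleting the $2$--edges of $\Gamma$ leaves one connected subgraph for each $Z_j$. This subgraph contains arrowheads exactly when $j\le r$. So there are $\kappa$ exceptional $Z_j$.

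\begin{lemma}\label{lem:kerN}
The space $\{y\in\ker\tL:[\nabla y]=0\}$ has dimension at most $r-1$, and $\sigma$ acts trivially on it.
\end{lemma}

\begin{proof}
Write $-\nabla y=da$, where $a$ is a function on the vertices of $\tG$, unique up to a constant. It is constant along $1$--edges. The subgraphs of $Z_1,\dots,Z_r$ have $m=1$, so they lift isomorphically to $\tG$ and are fixed by $\sigma$. The values of $a$ on them define a $\sigma$--invariant linear map to $\Q^r/\Q(1,\dots,1)$. We show that it is injective.

If these values are zero, then $a$ vanishes at all arrowheads, and
\[
0=\tL(y,a)=-\sum_{2\text{--edges}}\frac{\ell_e}{\n_e}\,\frac\nu n\,(y_w-y_{w'})^2 .
\]
So $y$ is constant along $2$--edges. Now $\tL(y)=0$ shows that $y$ is constant along $1$--edges too. As $\tG$ is connected and has arrowheads, $y=0$.
\end{proof}

For cochains on the $2$--edges of $\Gamma$ put $\langle\rho,\rho'\rangle=\sum_e mm'n\,\rho_e\rho'_e$. Then
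\[
L(y,x)=\langle\nabla y,\nabla x\rangle-L_1(y,x),\qquad\text{where}\quad
L_1(y)=\sum_{1\text{--edges}}m\nu\nu'(y_v-y_{v'})^2 .
\]
The kernel $K$ of $L_1$ has dimension $\kappa$. It is spanned by the characteristic functions $\mathbf 1_j$ of the subgraphs of the exceptional $Z_j$. As above, $K\cap\ker\nabla=0$. Hence $L$ is positive definite on $K$, and $L_1$ is positive definite on $\ker\nabla$.

Write $\divi(f)=\sum_\alpha m_\alpha D_\alpha$, where each $D_\alpha$ is either compact or one of the $Z_j$. For $x\in\Q^\W$ let $x^j=\sum_{C_w\subset Z_j}x_w\nu_wC_w$. The divisor of $g|_{Z_j}$ has degree zero on each compact curve, and therefore
\begin{equation}\label{eq:L1}
L_1(y,x)=-\sum_j m_j\;y^j\cdot x^j .
\end{equation}

We also need two topological facts. The map $\pi$ is an isomorphism over the complement of a curve in a ball, and this complement has $H^1=H^2=0$. Moreover, $Y$ and $D$ both retract onto $E$. Consequently,
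\begin{equation}\label{eq:top}
H^1(D)=0,\qquad H^2(D)=H^2(Y)\ \text{ is spanned by exceptional divisors.}
\end{equation}

\subsection{Flat cochains}
Let $\Delta$ be the dual complex of $D$. Its edges are the double curves and its triangles are the triple points. A $2$--edge $e$ of $\Gamma$, from $w$ to $w'$, is a point of $Z_j\cap Z_{j'}\cap D_\beta$ with $C_w\subset Z_j$, $C_{w'}\subset Z_{j'}$ and $D_\beta$ compact. We call such triangles \emph{outer}, and the others \emph{inner}. The double curve of $Z_j\cap Z_{j'}$ through this point is a disc, and these discs are the only non--compact double curves. So the restriction of a $1$--cochain $\eta$ of $\Delta$ to the non--compact double curves is a cochain $\rho(\eta)$ on the $2$--edges, namely $\rho(\eta)_e=\eta_{jj'}$.

To $\eta$ we attach the following $\Q$--divisor on each $D_\alpha$:
\[
\Lambda_\alpha(\eta)=\sum_{C\subset D_\alpha\cap D_\beta}m_\beta\,\eta_{\alpha\beta}(C)\,C ,
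\]
the sum being over the double curves on $D_\alpha$. We call $\eta$ \emph{flat} if $[\Lambda_\alpha(\eta)]=0$ in $H^2(D_\alpha)$ for all $\alpha$. Since $\divi(f)$ is principal, a coboundary $(da)_{\alpha\beta}=a_\beta-a_\alpha$ satisfies
\begin{equation}\label{eq:cob}
[\Lambda_\alpha(da)]=\Bigl[\sum_\beta a_\beta m_\beta D_\beta\Bigr]\Big|_{D_\alpha}.
\end{equation}
Let $C\subset D_\alpha\cap D_\beta$ be a compact double curve. The triple point formula reads $(m_\alpha D_\alpha+m_\beta D_\beta)\cdot C=-\sum m_\gamma$, with summation over the triple points on $C$. It gives
\begin{equation}\label{eq:triple}
\Lambda_\alpha(\eta)\cdot C-\Lambda_\beta(\eta)\cdot C
=-\sum m_\gamma\,(\eta_{\alpha\beta}+\eta_{\beta\gamma}+\eta_{\gamma\alpha})
=-\sum m_\gamma\,(d\eta)_{\alpha\beta\gamma}.
\end{equation}
Give the $2$--cochains of $\Delta$ the scalar product with weights $m_\alpha m_\beta m_\gamma$; on outer triangles it agrees with $\langle\,,\rangle$. The differences \eqref{eq:triple} vanish for all compact $C$ if and only if
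\begin{equation}\label{eq:harm}
\langle d\eta,d\zeta\rangle=0\qquad\text{whenever }\rho(\zeta)=0 .
\end{equation}
In particular, flat cochains satisfy \eqref{eq:harm}.

\begin{lemma}\label{lem:extend}
If $\langle\rho,\nabla x\rangle=0$ for all $x\in K$, then $\rho=\rho(\eta)$ for some flat $\eta$.
\end{lemma}

\begin{proof}
By orthogonal projection, there is $\eta$ with $\rho(\eta)=\rho$ which satisfies \eqref{eq:harm}. The classes $[\Lambda_\alpha(\eta)]$ then agree on all double curves. Triple points have no $H^1$, so by the Mayer--Vietoris spectral sequence these classes are the restrictions of one class $\chi\in H^2(D)=H^2(Y)$. By \eqref{eq:top}, $\chi$ is a combination of compact $D_\alpha$, of exceptional $Z_j$, and of exceptional divisors $B\subset H$ dominating branches of $\operatorname{Sing}V_g$. We claim that only the first kind occurs.

For small $t\neq0$ and exceptional $Z_j$, the curve $Z_j\cap\{g=t\}$ is homologous in $Z_j$ to the compact principal divisor $(\mathbf 1_j)^j$. Only the non--compact part of $\Lambda_j(\eta)$ contributes to the degree of $\chi$ on it. This degree is therefore $-\langle\rho,\nabla\mathbf 1_j\rangle/m_j=0$. These curves form the exceptional locus of the modification $\{g=t\}\to\pi(\{g=t\})$ of a smooth surface, and the other exceptional divisors do not meet $\{g=t\}$. By negative definiteness, the coefficients of the $Z_j$ vanish.

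Similarly, $B\cap\{f=t\}$ is homologous to the compact curve $\sum_\alpha m_\alpha\,B\cap D_\alpha$. The degree of $\chi$ on it is
\[
\sum_C m_\alpha m_\beta\,(\eta_{\alpha\beta}+\eta_{\beta\alpha})\,(B\cdot C)=0 .
\]
Negative definiteness on the surface $\{f=t\}$ shows that the coefficients of the divisors $B$ vanish.

Thus $\chi=\sum a_\alpha m_\alpha[D_\alpha]$, with $a$ supported on compact components. By \eqref{eq:cob}, the cochain $\eta-da$ is flat, and $\rho(\eta-da)=\rho$.
\end{proof}

For a cochain $\eta$, let $y^\eta\in\Q^\W$ be the function for which $(y^\eta)^j$ is the compact part of $\Lambda_j(\eta)$. Explicitly, $y^\eta_w=n_w\eta_{j\beta}/\nu_w$ if $C_w\subset Z_j\cap D_\beta$, and $y^\eta_w=0$ if $n_w=0$.

\begin{lemma}\label{lem:energy}
Let $\eta$ be flat, $\rho=\rho(\eta)$ and $y=y^\eta$. Then
\begin{enumerate}
\item[(a)] $L_1(y,x)=-\langle\rho,\nabla x\rangle$ for all $x\in\Q^\W$;
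\item[(b)] $d\eta=\rho+\nabla y$ on the outer triangles;
\item[(c)] $\displaystyle L(y)=-\sum_{\rm inner}m_\alpha m_\beta m_\gamma\,(d\eta)_{\alpha\beta\gamma}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_jm_j\,\Lambda_j(\eta)\cdot x^j=0$. The compact parts contribute $-L_1(y,x)$, by \eqref{eq:L1}. The disc of a $2$--edge $e$ contributes $mm'\nu\rho_e(x_w-x_{w'})=-mm'n\,\rho_e(\nabla x)_e$. This is (a).

On an outer triangle, $d\eta=\eta_{jj'}+\eta_{j'\beta}-\eta_{j\beta}=\rho_e+\frac\nu n(y_{w'}-y_w)$. This is (b).

Let $\zeta$ agree with $\eta$ on the compact double curves and vanish on the others. Then $d\zeta=\nabla y$ on outer triangles, and $d\zeta=d\eta$ on inner ones. So \eqref{eq:harm} gives
\[
\langle\rho+\nabla y,\nabla y\rangle+\sum_{\rm inner}m_\alpha m_\beta m_\gamma\,(d\eta)^2_{\alpha\beta\gamma}=0 .
\]
By (a), the first term is $L(y)$.
\end{proof}

\subsection{The index theorem}

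\begin{theorem}\label{th:index}
The form $L$ has exactly $\kappa$ positive eigenvalues, and corank $r-1$. Every $y\in\ker L$ satisfies $[\nabla y]=0$. The kernel is parametrized by $(t_1,\dots,t_r)\in\Q^r/\Q(1,\dots,1)$ in such a way that
\begin{equation}\label{eq:kernel}
\nu_wy_w=\sum_{i\ne j}(t_i-t_j)\,\ord_{C_w}(f_i|_{Z_j})\qquad\text{for }C_w\subset Z_j,\ j\le r.
\end{equation}
\end{theorem}

\begin{proof}
Decompose any $y\in\Q^\W$ as $y_0+y_1$, where $y_0\in\ker\nabla$ and $y_1$ is $L_1$--orthogonal to $\ker\nabla$. Then $L_1(y_1,\cdot)=-\langle\rho,\nabla\,\cdot\,\rangle$ for some $\rho$. This $\rho$ satisfies the hypothesis of Lemma \ref{lem:extend}; let $\eta$ be a flat extension. By Lemma \ref{lem:energy}(a), $y^\eta-y_1\in K$. By (a) and (c),
\[
L(y_0+y^\eta)=-L_1(y_0)+L(y^\eta)\le0 .
\]
So each coset $y+K$ contains a vector on which $L\le0$. If $y$ is $L$--orthogonal to $K$, then $y$ minimizes $L$ on its coset, and $L(y)\leq 0$. Thus $L$ is positive definite on $K$ and negative semidefinite on its orthogonal complement. This proves the first assertion.

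Now let $y\in\ker L$, and take $\rho=-\nabla y$. Then $L_1(y,\cdot)=-\langle\rho,\nabla\,\cdot\,\rangle$. As before, $\rho$ has a flat extension $\eta$, and $y^\eta=y+x$ with $x\in K$. We get $L(x)=L(y^\eta)\le0$, so $x=0$ and $L(y^\eta)=0$. By Lemma \ref{lem:energy}(b) and (c), $d\eta$ vanishes on all triangles. Since $H^1(\Delta)$ injects into $H^1(D)=0$, we have $\eta=da$. Regard $a$ as the function on the vertices of $\Gamma$ which equals $a_j$ on the subgraph of $Z_j$. Then $\nabla y=-da$, that is, $[\nabla y]=0$. Lemma \ref{lem:kerN} gives $\corank L\le r-1$.

Conversely, write $\sum_it_i\divi(f_i)=\sum_\alpha a_\alpha m_\alpha D_\alpha$. The cochain $\eta=da$ is flat by \eqref{eq:cob}. Lemma \ref{lem:energy}(b) gives $\rho(\eta)=-\nabla y^\eta$, and then (a) gives $y^\eta\in\ker L$. The map in the proof of Lemma \ref{lem:kerN} sends $y^\eta$ to $(t_1,\dots,t_r)$, so $\corank L=r-1$. Finally, \eqref{eq:kernel} follows from $\nu_wy^\eta_w=m_\beta(a_\beta-t_j)$ and $m_\beta=\sum_i\ord_{D_\beta}f_i$.
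\end{proof}

\section{The Jordan blocks. The end of the proof of Theorem \ref{A}}

Parts (a) and (c) are Theorem \ref{th:index} and Corollary \ref{cor:weights}.

\subsection{The eigenspaces of $\ker\tL$}
Let $\lambda\ne1$, and let $y$ be a function on $\tG$ with $y\circ\sigma=\lambda y$. Then $y$ vanishes over all vertices outside $\W_\lambda$. The vertices of $\W_\lambda$ have $m\ge2$, so they span a forest. Lift this forest to $\tG$. The function $y$ is determined by its values $y_w$ on the lifted vertices, and these values are arbitrary.

The lift of $w$ is adjacent to $\n_e/\n_w$ edges over a given edge $e=(w,w')$. They are permuted transitively by $\sigma^{\n_w}$, and $\lambda^{\n_w}=1$. Hence $y$ takes the same value $y_{w'}$ at all their other ends, where $y_{w'}=0$ if $w'\notin\W_\lambda$. So the equation of $\ker\tL$ at this vertex is
\[
\frac1{\n_w}\sum_{e=(w,w')}\ell_e(y_w-y_{w'})=0 .
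\]
At the other vertices the equations follow by equivariance. Therefore
\begin{equation}\label{eq:eigen}
\dim(\ker\tL)_\lambda=k_\lambda\quad(\lambda\ne1),\qquad\dim(\ker\tL)_1=\corank L=r-1 .
\end{equation}

\subsection{Proof of (b)}
The first formula follows from \eqref{eq:eigen} and Lemma \ref{lem:strings}. By definition, $\corank(A_G,\mathfrak I)$ is the number of columns of the block matrix minus its rank. So $\corank(A_G,\mathfrak I)-|\mathcal A|$ is the dimension of the space of those $y\in\ker\tL$ which vanish at all vertices supporting arrowheads. These vertices are fixed by $\sigma$, so the space contains every $(\ker\tL)_\lambda$ with $\lambda\ne1$.

It contains no non--zero invariant $y$. Indeed, in \eqref{eq:kernel} choose $j$ with $t_j$ maximal. All the orders are positive, because $C_w\subset E$. Unless the $t_i$ are all equal, $y_w<0$ for every $C_w\subset Z_j$, and one of these vertices supports an arrowhead. \qed

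\subsection{Proof of (d)}
By Theorem \ref{th:index}, the map $y\mapsto[\nabla y]$ vanishes on $(\ker\tL)_1$. By Lemma \ref{lem:kerN}, it is injective on the other eigenspaces. The statement on Jordan blocks now follows from Theorem \ref{th:seq} and \eqref{eq:eigen}.

Let $P_i$ be the characteristic polynomial of $\sigma$ on $H^i(\tC)$. Then $P_0=t-1$ and $P_2=\prod_w(t^{\n_w}-1)$. The quotient $P_0P_2/P_1$ is multiplicative with respect to invariant stratifications. The orbits of $\sigma$ have length $\n_e$ over the point of $e$, and length $(m_w,n_w)$ over the rest of $C_w$. Hence
\[
\frac{P_0P_2}{P_1}=\prod_e(t^{\n_e}-1)\prod_w(t^{(m_w,n_w)}-1)^{2-2g_w-\delta_w}.
\]
By Theorem \ref{th:seq} and \eqref{eq:eigen}, the characteristic polynomial of $T$ is $P_1\cdot(t-1)^{r-1}\prod_{\lambda\ne1}(t-\lambda)^{k_\lambda}$. This is the stated formula. \qed

\section{Germs in more variables. The proof of Theorem \ref{B}}\label{s:higher}

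\subsection{General facts}
Let $\Psi=\psi_f\Q[p]$, and let $\Psi_1$ be its unipotent part. We omit Tate twists, and use the following known results.
\begin{enumerate}
\item $\Psi$ underlies a mixed Hodge module, and $W$ is the monodromy filtration of $N$ centered at $p$. There is a self--duality pairing $S$ for which $N$ is skew, and $S(\cdot,N^l\cdot)$ polarizes, up to sign, the primitive part of $\Gr_{p+l}\Psi$ \cite{Sa1,Sa2}.
\item The weights of $\Psi$ lie in $[0,2p]$, and $\Gr_0\Psi\cong\Gr_{2p}\Psi$ has support of dimension at most zero \cite{DS1}. We shrink the representative so that this support lies in $\{0\}$.
\item Since the ambient space is smooth, $\ker(N|\Psi_1)=\Q_{V_f}[p]$ \cite{Sa2,DS2}.
\item The weights of $H^l(F)$ are non--negative, and $N^l=0$ on $H^l(F)_1$ for $l\ge1$; see \cite{Na} and the introduction of \cite{DS1}.
\end{enumerate}
The space $H^p_c(F)_1=H^0i^!\Psi_1$ is the largest submodule of $\Psi_1$ supported at $0$, and $H^p(F)_1=H^0i^*\Psi_1$ is the largest such quotient. Put $R=\ker\bigl(H^p_c(F)_1\to H^p(F)_1\bigr)$. As $H^l_c(F)=0$ for $l<p$, we have $H^l(\partial F)=H^l(F)$ for $l<p-1$, and an exact sequence of mixed Hodge structures
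\begin{equation}\label{eq:R}
0\to H^{p-1}(F)_1\to H^{p-1}(\partial F)_1\to R\to0 .
\end{equation}

\begin{lemma}\label{lem:R}
The weights of $R$ lie in $[0,2p-3]$.
\end{lemma}

\begin{proof}
Regard $R$ as a submodule of $\Psi_1$. By (1) and (3), $\Psi_1/N\Psi_1$ is dual to $\Q_{V_f}[p]$. The latter has no non--zero morphism to a module supported at $0$. So $\Psi_1/N\Psi_1$ has no non--zero submodule supported at $0$, and $R\subset N\Psi_1$. By (2) and strictness, the weights of $R$ lie in $[0,2p-2]$, and $\Gr_{2p-2}R=NP$ for a Hodge substructure $P\subset\Gr_{2p}\Psi_1$.

The morphism $\Psi_1\to\mathbb DR$ defined by $S$ has its target supported at $0$. Hence it factors through $H^0i^*\Psi_1$, and it kills $R$. In other words, $S$ vanishes on $R\otimes R$. The induced pairing of $\Gr_{2p-2}R$ with $\Gr_2R$ therefore vanishes too. Since $R$ is stable under $N$ and $p\ge2$, for $x,x'\in P$ we get
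\[
S(x,N^px')=-S\bigl(Nx,N^{p-2}(Nx')\bigr)=0 .
\]
But $\Gr_{2p}\Psi_1$ is primitive, and a polarization is non--degenerate on every Hodge substructure. Thus $P=0$.
\end{proof}

\subsection{The bounds}
The isomorphism in Theorem \ref{B} follows from Lemma \ref{lem:R} and \eqref{eq:R}. By (2), $N^p\Psi$ is supported at $0$, so $N^p=0$ on $H^*(\partial F)$.

By the lemma and strictness, $H^{p-1}(\partial F)_1$ is the sum of $H^{p-1}(F)_1$ and of its own part $W_{2p-3}$. The operator $N^{p-1}$ kills the first summand by (4). It maps the second into $W_{-1}$, which is zero by \eqref{eq:R}. So $N^{p-1}=0$ on $H^{p-1}(\partial F)_1$. The lower degrees are covered by (4), since $N=0$ on $H^0$. The higher degrees follow by Poincar\'e duality on the $(2p-1)$--manifold $\partial F$.

For sharpness, let $f$ be the cylinder over an isolated singularity $f'$ in $p$ variables, with Milnor fiber $F'$. Then $H^{p-1}(F')=H^{p-1}(F)$ injects into $H^{p-1}(\partial F)$. Malgrange \cite{Ma} gave germs $f'$ with a block of size $p$, whose eigenvalue is necessarily different from $1$. Take such a germ in $p-1$ variables, with eigenvalue $\lambda$, and add $x_p^a$ with $\lambda^a=1$. By the Thom--Sebastiani theorem, the sum has a block of size $p-1$ with eigenvalue $1$. \qed

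\begin{remark}
For $p=2$ and $f$ reduced one has $H^1(F)_1=\Q(-1)^{r-1}$. So Theorems \ref{B} and \ref{th:seq} give a second proof of $\corank L=r-1$, independent of Section \ref{s:index}.
\end{remark}

\section{Examples}

\begin{example}
Let $f=x^{2a+1}+xyz$ with $a>1$, so $r=2$. The graph in \cite[\S9.4]{NS} is a cycle with $m=\nu=1$ at all vertices. One vertex $w_0$ is joined by $2$--edges with $n=3$ to the ends $w_1,w_2$ of a chain of $1$--edges. Each of $w_0,w_1,w_2$ supports an arrowhead. Thus $\kappa=0$ and
\[
L(y)=-y_0^2-y_1^2-y_2^2+\tfrac13(y_0-y_1)^2+\tfrac13(y_0-y_2)^2-\sum_{\rm chain}(y_v-y_{v'})^2 .
\]
The first five terms add up to $-\frac13(y_0+y_1+y_2)^2-\frac13(y_1-y_2)^2$. So $L$ is negative semidefinite, with kernel spanned by $(2,-1,\dots,-1)$, in agreement with \eqref{eq:kernel}. The graph is not unicolored. Theorem \ref{A} shows that $H^1(\partial F)$ has dimension two, with weights $0$ and $2$, and that $T$ is the identity.
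\end{example}

\begin{example}\label{ex:cyl}
Let $f(x,y,z)=(x^2-y^3)(y^2-x^3)$ and $g=z$. Take the graph of \cite[\S9.1]{NS} and perform the blow ups required by Assumption B. Then $\W_{-1}$ consists of the five inner vertices of a path, whose six edges have
\[
\ell_e=-10,\ \tfrac{20}7,\ -4,\ -4,\ \tfrac{20}7,\ -10 .
\]
On a path with both ends set to zero, $L$ is degenerate exactly when $\sum1/\ell_e=0$. This holds here, so $k_{-1}=1$. We recover the block of size two known from \cite[Ch.~20]{NS}.
\end{example}

\begin{example}
With $f$ as in Example \ref{ex:cyl}, consider the function $s$ on $X=\{s^{10}=f\}\subset\bC^4$. This smoothing has the same Milnor fiber, and its monodromy $T^{10}$ has a block of size two with eigenvalue $1$. So the statements on eigenvalue $1$ in Theorems \ref{A} and \ref{B} fail for singular total spaces, while Theorem \ref{th:seq} still applies.
\end{example}

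\begin{thebibliography}{DuS}

\bibitem[AC]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem[CPS]{CPS} M. A. Cueto, P. Popescu-Pampu and D. Stepanov, \emph{The Milnor fiber conjecture of Neumann and Wahl, and an overview of its proof}, arXiv:2205.12839.

\bibitem[Cu]{Cu} O. Curmi, \emph{Topology of smoothings of non-isolated singularities of complex surfaces}, Math. Ann. 377 (2020); arXiv:1910.04145.

\bibitem[DS1]{DS1} A. Dimca and M. Saito, \emph{Monodromy at infinity and the weights of cohomology}, Compositio Math. 138 (2003), 55--71.

\bibitem[DS2]{DS2} A. Dimca and M. Saito, \emph{Some consequences of perversity of vanishing cycles}, Ann. Inst. Fourier 54 (2004), 1769--1792.

\bibitem[DuS]{DuS} A. Durfee and M. Saito, \emph{Mixed Hodge structures on the intersection cohomology of links}, Compositio Math. 76 (1990), 49--67.

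\bibitem[EN]{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton Univ. Press, 1985.

\bibitem[FM]{FM} J. Fern\'andez de Bobadilla and A. Menegon Neto, \emph{The boundary of the Milnor fibre of complex and real analytic non-isolated singularities}, Geom. Dedicata 173 (2014); arXiv:1106.4956.

\bibitem[KN]{KN} K. Kato and C. Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\bC$}, Kodai Math. J. 22 (1999), 161--186.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Letter to the editors}, Invent. Math. 20 (1973), 171--172.

\bibitem[MP]{MP} F. Michel and A. Pichon, \emph{Carrousel in family and non-isolated hypersurface singularities in $\bC^3$}, J. Reine Angew. Math. 720 (2016); arXiv:1011.6503.

\bibitem[Mu]{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

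\bibitem[Na]{Na} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. 90 (1987), 11--76.

\bibitem[NS]{NS} A. N\'emethi and \'A. Szil\'ard, \emph{Milnor fiber boundary of a non-isolated surface singularity}, Lecture Notes in Math. 2037, Springer, 2012; arXiv:0909.0354.

\bibitem[Sa1]{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem[Sa2]{Sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem[Si]{Si} D. Siersma, \emph{Variation mappings on singularities with a 1-dimensional critical locus}, Topology 30 (1991), 445--469.

\end{thebibliography}

\end{document}
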